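\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\pk}{\operatorname{pk}}
\newcommand{\n}{\mathsf{n}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\U}{\mathcal{U}}

\title[Extremes of the log-gamma polymer]{Extremes of the log-gamma polymer and small eigenvalues on the honeycomb lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the maximum $F_N$ of the log-gamma polymer free energy over all pairs of endpoints in an $N\times N$ square. Barraquand, Corwin and Dimitrov found a phase transition at a parameter $\theta_c$ and determined $F_N$ up to constant factors for $\theta\ge\theta_c$. Using fractional moments, we prove that $F_N-\frac2\kappa\log N$ has a Gumbel limit for $\theta>\theta_c$, where $\Gamma(\frac{\theta-\kappa}2)=\Gamma(\frac{\theta+\kappa}2)$, and we find the exact leading constant at $\theta_c$. For the associated random operator on the honeycomb lattice with $\theta>\theta_c$, we prove that the eigenvalues nearest to zero are asymptotically Poisson and that the integrated density of states is asymptotic to a constant times $\lambda^\kappa$.
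\end{abstract}
\maketitle

\section{Introduction}
\subsection{The log-gamma polymer and main results}
This paper concerns the largest partition functions of the \emph{log-gamma polymer} \cite{sep}. Fix $\theta>0$, let $(\gamma_v)_{v\in\Z^2}$ be independent Gamma$(\theta)$ variables, and put $w_v=1/\gamma_v$. Define
\[
Z(u,v):=\sum_{\pi:u\to v}\prod_{z\in\pi}w_z,\qquad F_N:=\max_{u,v\in Q_N}\log Z(u,v),\qquad Q_N:=\{1,\dots,N\}^2.
\]
The sum is over up-right lattice paths, with both endpoints included, and is zero if there are none.

Kotowski and Vir\'ag \cite{kv} connected this model with a two-dimensional random operator. On functions vanishing outside $Q_N$, set
\[
(D_N\varphi)(v):=\gamma_v\varphi(v)-\varphi(v-e_1)-\varphi(v-e_2),\qquad H_N:=\begin{pmatrix}0&D_N\\ D_N^{\mathsf T}&0\end{pmatrix}.
\]
Up to removable signs, $H_N$ is the adjacency matrix of a rhombus in the honeycomb lattice, with weights $\gamma_v$ on the edges in one direction and weight $1$ on the others. Since $D_NZ(u,\cdot)=\delta_u$, its positive eigenvalues $\lambda_{N,1}\le\lambda_{N,2}\le\cdots$ are the reciprocals of the singular values of $G_N:=(Z(u,v))_{u,v\in Q_N}$. The integrated density of states is
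\[
\mathcal N(\lambda):=\lim_{N\to\infty}N^{-2}\,\E\,\#\{j:\lambda_{N,j}<\lambda\}.
\]
The limit exists because cutting $Q_N$ into squares of side $k$ is a perturbation of rank $O(N^2/k)$.

Let $\Psi$ be the digamma function and let $\theta_c\approx2.92$ solve $\Psi(\theta_c/2)=0$. Barraquand, Corwin and Dimitrov \cite{bcd} proved that $F_N$ has three regimes. For $\theta<\theta_c$ it grows linearly and has Tracy--Widom fluctuations. It is of order $N^{1/3}(\log N)^{2/3}$ for $\theta=\theta_c$, and of order $\log N$ for $\theta>\theta_c$. In the last two regimes their upper and lower bounds differ by constant factors. To our knowledge, the constants and the limit law above $\theta_c$ have remained open.

Our answers are expressed through the \emph{Lyapunov exponent}
\begin{equation}\label{eq:Lambda}
\Lambda(s):=\log\Gamma\big(\tfrac{\theta-s}2\big)-\log\Gamma\big(\tfrac{\theta+s}2\big),\qquad 0\le s<\theta.
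\end{equation}
This function is strictly convex, vanishes at $0$, has $\Lambda'(0)=-\Psi(\theta/2)$, and diverges at $\theta$. For $\theta>\theta_c$ it therefore has a unique zero $\kappa\in(0,\theta)$, and is negative on $(0,\kappa)$.

\begin{theorem}\label{thm:gumbel}
Let $\theta>\theta_c$. There is $K=K(\theta)\in(0,\infty)$ such that for every $y\in\R$,
\[
\lim_{N\to\infty}\P\big(F_N-\tfrac2\kappa\log N\le y\big)=\exp(-Ke^{-\kappa y}).
\]
\end{theorem}

\begin{theorem}\label{thm:eig}
Let $\theta>\theta_c$. There is $K'=K'(\theta)\in(0,\infty)$ such that
\[
\lim_{\lambda\downarrow0}\lambda^{-\kappa}\mathcal N(\lambda)=K'.
\]
Moreover, $\{N^{2/\kappa}\lambda_{N,j}\}_{j\ge1}$ converges in distribution to the Poisson process on $[0,\infty)$ with intensity $K'\kappa\lambda^{\kappa-1}d\lambda$.
\end{theorem}

\begin{theorem}\label{thm:crit}
Let $\theta=\theta_c$. Then, in probability,
\[
\lim_{N\to\infty}\frac{F_N}{N^{1/3}(\log N)^{2/3}}=\lim_{N\to\infty}\frac{-\log\lambda_{N,1}}{N^{1/3}(\log N)^{2/3}}=\Big(\frac{-\Psi''(\theta_c/2)}{16}\Big)^{1/3}.
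\]
\end{theorem}

\begin{remark}
Since $\Lambda(1)=-\log\frac{\theta-1}2$, we have $\kappa=1$ at $\theta=3$. Thus $\mathcal N(\lambda)/\lambda$ diverges at zero for $\theta_c<\theta<3$, has a positive limit for $\theta=3$, and tends to zero for $\theta>3$.
\end{remark}

\begin{remark}
We obtain $K$ and $K'$ as limits and have no closed form for them. We do not address the fluctuations of $F_N$ at $\theta_c$.
\end{remark}

\subsection{Sketch of proof}
We work with Lyapunov exponents, as Das and Zhu \cite{dz} did for the upper tail of ASEP, building on \cite{dt}. They compute moments of all real orders and isolate a one-body leading term. The many-body terms are discarded by a strict inequality between Lyapunov exponents, and tails are recovered by Legendre duality.

In \cite{dz} the moments are extracted from a Fredholm determinant. We need them for arbitrary initial profiles, so we use a different exact input. For each $s$ we construct a functional $r_s$ of the profile, homogeneous of degree $s$, whose mean is multiplied by exactly $e^{\Lambda(s)}$ at each step of the polymer. At $\theta_c$, a Legendre transform with $s$ of order $(\log N/N)^{1/3}$ then gives the upper bound in Theorem \ref{thm:crit}. Above $\theta_c$, the functional $r_\kappa$ is a martingale.

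The large entries of $G_N$ come in clusters, and the leading term is the probability of one cluster of height $x$. We show that it is asymptotic to a constant times $x^{-\kappa}$, and that the cluster is nearly a matrix of rank one. For this we tilt the environment by $r_\kappa$. The tilted profile, seen from its peak, has an explicit stationary law. The ergodic theorem gives the tail asymptotics after averaging over $\log x$, and the beta-gamma algebra allows us to remove the average.

The higher-order terms involve two large partition functions with well-separated starting points. They are negligible because $2\Lambda(\kappa/2)<\Lambda(\kappa)$. This inequality plays the role of the strict subadditivity in \cite{dz}.

\subsection{Comparison to previous works}
The closest earlier work is \cite{bcd}, described above. The Lyapunov exponents of the point-to-point partition function, including \eqref{eq:Lambda}, are due to Georgiou and Sepp\"al\"ainen \cite{gs}. Grossmann and Yakir \cite{gy} showed, for superadditive processes, that the zero of the Lyapunov exponent governs the logarithmic tail of the global maximum. Such logarithmic asymptotics determine neither a limit law nor the statistics of eigenvalues. Lemma \ref{lem:eigen} below is a functional form of the identity of Rains \cite{rains}, developed in \cite{ejs,ls}, and rests on the Burke property of \cite{sep}.

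In one dimension, Theorem \ref{thm:gumbel} corresponds to the Gumbel law for the maximal segment sum of a random walk \cite{ig,kd}. This law underlies the statistics of sequence alignment without gaps. Alignment with gaps is a directed path problem, and Bundschuh \cite{bun} predicted its tail exponent in special cases from a generating function of ASEP. Theorem \ref{thm:gumbel} proves the corresponding Gumbel law in a model with independent weights. Power-law singularities of the kind in Theorem \ref{thm:eig} were predicted for two-dimensional bipartite hopping models by Motrunich, Damle and Huse \cite{mdh}.

Our one-cluster estimate is an analogue of Kesten's theorem on products of random matrices \cite{kes}, from which we take the idea of tilting by a homogeneous eigenfunction. Kesten's theorem is finite-dimensional, whereas our matrices are infinite and translation invariant in law. The smoothing in Lemma \ref{lem:slow} is of Mermin--Wagner type, and the passage from clusters to extremes uses the block method of Pickands \cite{pick}.

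\subsection*{Notation}
Positive constants $c,C$ may change between lines. They depend on $\theta$ and on parameters fixed in the argument at hand. We write $|\cdot|$ for the $\ell^1$ norm on $\Z^2$, and $\G_a$ for a Gamma$(a)$ variable, with different symbols denoting independent variables. For a matrix $T$, we let $\|T\|_2$ be its operator norm, $\|T\|_\infty$ its largest absolute entry, $\sigma_2(T)$ its second singular value, and $\nu(T,x)$ the number of its singular values above $x$. We put $G_{I,J}:=(Z(u,v))_{u\in I,v\in J}$.

\subsection*{Outline}
Section \ref{sec:main} computes the fractional moments, reduces Theorems \ref{thm:gumbel} and \ref{thm:eig} to three propositions, and proves Theorem \ref{thm:crit}. Section \ref{sec:lead} treats the leading term and Section \ref{sec:high} the higher-order terms. Appendix \ref{app} contains a renewal lemma.

\section{Proof of Main Results}\label{sec:main}
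\subsection{Properties of the fractional moments}
We write $[n,z]$ for the site $(z,n-z)$ and call $n$ its \emph{time}. For $f:\Z\to[0,\infty)$ define
\[
(M_nf)(z):=w_{[n,z]}\big(f(z)+f(z-1)\big),\qquad f_n:=M_n\cdots M_1f,\qquad Z_f([n,z]):=f_n(z).
\]
If $u$ has time at most $0$ and $f=Z(u,[0,\cdot])$, then $Z_f=Z(u,\cdot)$ at positive times.

\begin{lemma}\label{lem:eigen}
Let $0<a<b<\theta$ and $s=b-a$. Let $g$ be independent of the weights, with $g(0)=1$ and independent ratios $X_z=g(z)/g(z-1)$. Suppose that $X_z$ is distributed as $\G_a/\G_{\theta-a}$ for $z\ge1$ and as $\G_b/\G_{\theta-b}$ for $z\le0$. If $\U\ge0$ is measurable and homogeneous of degree $s$, then
\[
\E\,\U(g(\cdot+1))=\frac{\Gamma(b)\Gamma(\theta-b)}{\Gamma(a)\Gamma(\theta-a)}\,\E\,\U(g),\qquad \E\,\U(M_1g)=\frac{\Gamma(a)}{\Gamma(b)}\,\E\,\U(g).
\]
\end{lemma}
\begin{proof}
We have $\U(g(\cdot+1))=X_1^s\,\U(g(\cdot+1)/g(1))$. The density of $X_1$ is proportional to $x^{a-1}(1+x)^{-\theta}$. Multiplying it by $x^s$ replaces $a$ by $b$ and produces the first factor.

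For the second identity, put $g'=M_1g$ and
\[
U_z:=\frac{g(z)}{g'(z)}=\frac{\gamma_{[1,z]}X_z}{1+X_z},\qquad V_z:=\frac{g(z-1)}{g'(z)}=\frac{\gamma_{[1,z]}}{1+X_z}.
\]
By the beta-gamma algebra, all these variables are independent. The pair $(U_z,V_z)$ is distributed as $(\G_a,\G_{\theta-a})$ for $z\ge1$ and as $(\G_b,\G_{\theta-b})$ for $z\le0$. Also $g'(z)/g'(z-1)=U_{z-1}/V_z$ and $g'(0)^s=U_0^{-s}$. Weighting by $U_0^{-s}$ changes $U_0$ into $\G_a$ and gives the factor $\Gamma(a)/\Gamma(b)$. After this change, $g'/g'(0)$ has the law of $g$.
\end{proof}

Since $Z(0,v)\le w_0Z_g(v)$, iterating the lemma gives
\begin{equation}\label{eq:p2p}
\E Z(0,(i,j))^s\le\E[w_0^s]\Big(\frac{\Gamma(\theta-b)}{\Gamma(\theta-a)}\Big)^i\Big(\frac{\Gamma(a)}{\Gamma(b)}\Big)^j.
\end{equation}
Let $\Pi_s$ be the law of $g$ for $a=\frac{\theta-s}2$ and $b=\frac{\theta+s}2$. It is invariant under reflection, and the two factors in Lemma \ref{lem:eigen} become $1$ and $e^{\Lambda(s)}$. With $h\sim\Pi_s$, define
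\[
r_s(f):=\E_h\langle f,h\rangle^s,\qquad\langle f,h\rangle:=\sum_z\big(f(z)+f(z-1)\big)h(z).
\]
When $\theta>\theta_c$ we abbreviate $r=r_\kappa$.

\begin{proposition}\label{p:r}
Let $s\in(0,\theta)$.
\begin{enumerate}
\item[(a)] The functional $r_s$ is monotone, translation invariant and homogeneous of degree $s$, and $r_s^{1/(s\vee1)}$ is subadditive. Also $r_s(f)\ge\sup f^s$ and $r_s(\delta_0)<\infty$.
\item[(b)] If $r_s(f)<\infty$, then $e^{-n\Lambda(s)}r_s(f_n)$ is a martingale.
\item[(c)] If $\theta>\theta_c$, then $\P(\sup Z_f>y)\le r(f)y^{-\kappa}$.
\item[(d)] If $\theta>\theta_c$ and $\alpha\in(0,1)$, then $\E\,r(M_n\cdots M_1\delta_0)^\alpha\le Ce^{-cn}$ and $\E Z(0,v)^{\kappa/2}\le Ce^{-c|v|}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Translation invariance follows from Lemma \ref{lem:eigen}, and then $h(0)=1$ gives the lower bound. We have $r_s(\delta_0)=\E(1+h(1))^s<\infty$ because $s<b$. The other claims follow from the definition.

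(b) We have $\langle M_1f,h\rangle=\langle f,M'h\rangle$, where $(M'h)(z)=w_{[1,z]}(h(z)+h(z+1))$. Apply the reflected form of Lemma \ref{lem:eigen} to $\U(h)=\langle f,h\rangle^s$.

(c) This is the maximal inequality for the nonnegative martingale $r(f_n)$, combined with (a).

(d) For $f=\delta_0$, the support of $f_n$ has $n+1$ points, so $r(f_n)\le C(n+1)^{\kappa\vee1}\max f_n^\kappa$. By (a) and (b), $\E\max f_n^{\kappa\alpha}\le Ce^{n\Lambda(\kappa\alpha)}$, and $\Lambda(\kappa\alpha)<0$. Both claims follow.
\end{proof}

\subsection{Proof of Theorems \ref{thm:gumbel} and \ref{thm:eig}}\label{sec:pf}
Let $\theta>\theta_c$ and put $Y(u):=\sup_vZ(u,v)$. For a square $B$ of side $R$ and $p\in\{2,\infty\}$, set
\[
\Phi^p_B:=\sup_J\|G_{B,J}\|_p,\qquad\Phi'_B:=\sup_J\sigma_2(G_{B,J}),
\]
where $J$ runs over all squares of side $R$. Then $\max_BY=\Phi_B^\infty\le\Phi^2_B\le R^2\max_BY$. The leading term is given by the next proposition, proved in Section \ref{sec:lead}.

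\begin{proposition}\label{p:lead}
The limit $\mathcal H^p_R:=\lim_{x\to\infty}x^\kappa\P(\Phi_B^p>x)$ exists and is finite, and $\mathcal H_1^\infty>0$. Furthermore, $\P(\Phi'_B>x)=o(x^{-\kappa})$.
\end{proposition}

Place squares of side $R$ on a grid of period $R+\lceil\sqrt R\rceil$, and call those contained in $Q_N$ \emph{blocks}. Let $\n^p(y)$ be the number of blocks with $\Phi^p_B>y$. The following two propositions are proved in Section \ref{sec:high}.

\begin{proposition}\label{p:pair}
For all $y>0$ and $u\in\Z^2$,
\[
\P(Y(0)>y)\le Cy^{-\kappa},\qquad\P(Y(0)\wedge Y(u)>y)\le Ce^{-c|u|}y^{-\kappa}+Cy^{-2\kappa}.
\]
\end{proposition}

\begin{proposition}\label{p:block}
Let $\delta\in(0,\frac12)$. For $R\ge R_0(\delta)$, $x\ge x_0(\delta,R)$ and $N\ge(\log x)^2$, each of
\[
\E\big(\nu(G_N,x)-\n^2((1-\delta)x)\big)_+,\qquad\E\big(\n^2((1+\delta)x)-\nu(G_N,x)\big)_+,
\]
and $\P(\{F_N>\log x\}\,\triangle\,\{\n^\infty(x)\ge1\})$ is at most $\delta N^2x^{-\kappa}$.
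\end{proposition}

We record two estimates for repeated use. Put $\ell=\lceil C_0\log x\rceil$, and call $u$ \emph{long} if $Z(u,v)>|u-v|^{-3}$ for some $v$ with $|u-v|>\ell$. By Proposition \ref{p:r}(d), we can fix $C_0$ so that for large $x$,
\begin{equation}\label{eq:long}
\P(u\text{ is long})\le x^{-2\kappa}.
\end{equation}
Distinct blocks are at distance at least $\sqrt R$. Hence Proposition \ref{p:pair} gives, for fixed $\lambda>0$ and as $x\to\infty$,
\begin{equation}\label{eq:two}
\sum_{\substack{B\ne B'\\ \operatorname{dist}(B,B')\le5\ell}}\P\big(\Phi^p_B\wedge\Phi^p_{B'}>x/\lambda\big)\le C\lambda^\kappa\big(R^{2\kappa}e^{-c\sqrt R}+o(1)\big)N^2x^{-\kappa},
\end{equation}
with $c,C$ independent of $R$.

\begin{proof}[Proof of Theorems \ref{thm:gumbel} and \ref{thm:eig}]
Put $K^p_R:=\mathcal H^p_R/(R+\lceil\sqrt R\rceil)^2$. Apply the second moment method to $\#\{u\in B:Y(u)>x\}$, using Proposition \ref{p:pair} and $\mathcal H_1^\infty>0$. Together with a union bound, this gives $c\le K_R^\infty\le C$ uniformly in $R$. Also $K^2_R\ge K_R^\infty$.

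\medskip\noindent\textbf{Step 1.} We first treat the density of states. Letting $N\to\infty$ in Proposition \ref{p:block} and then applying Proposition \ref{p:lead}, we find for $R\ge R_0(\delta)$ that
\[
(1+\delta)^{-\kappa}K_R^2-\delta\le\liminf_{\lambda\downarrow0}\frac{\mathcal N(\lambda)}{\lambda^\kappa}\le\limsup_{\lambda\downarrow0}\frac{\mathcal N(\lambda)}{\lambda^\kappa}\le(1-\delta)^{-\kappa}K^2_R+\delta.
\]
The right side is finite for any one $R$, so the $K_R^2$ are bounded for large $R$. As $\delta$ is arbitrary, $\lambda^{-\kappa}\mathcal N(\lambda)$ and $K_R^2$ converge to a common limit $K'\in(0,\infty)$.

\medskip\noindent\textbf{Step 2.} We next approximate the block counts by Poisson variables. Take $x=N^{2/\kappa}$ and fix $0=\lambda_0<\lambda_1<\dots<\lambda_k$. Restrict the supremum defining $\Phi_B^p$ to squares $J$ all of whose sites are within $2\ell$ of $B$. By \eqref{eq:long}, with probability tending to one this changes none of the events $\{x/\Phi_B^p\in[\lambda_{j-1},\lambda_j)\}$. The restricted variables are independent for blocks more than $5\ell$ apart.

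By the Chen--Stein theorem \cite[Theorem 2]{agg}, the indicators of these events are within total variation distance $C(b_1+b_2)$ of independent Poisson variables with the same means. Here $b_1$ sums products of probabilities over neighbouring pairs of events, and $b_2$ sums joint probabilities over distinct neighbouring pairs. We have $b_1=O(N^2\ell^2x^{-2\kappa})\to0$, and \eqref{eq:two} bounds $b_2$. So the vector $(\n^p(x/\lambda_j))_j$ is, as $N\to\infty$, within distance $\epsilon_R$ of the corresponding counts of a Poisson process with mean function $K_R^p\lambda^\kappa$, where $\epsilon_R\to0$ as $R\to\infty$.

\medskip\noindent\textbf{Step 3.} For $p=2$, Propositions \ref{p:lead} and \ref{p:block} show that $\nu(G_N,x/\lambda_j)=\n^2(x/\lambda_j)$ outside an event of asymptotic probability $O(\delta)$. Since $K^2_R\to K'$, the eigenvalue counts converge jointly to the claimed Poisson counts. This proves Theorem \ref{thm:eig}.

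For $p=\infty$, every limit point of $\P(F_N\le\log x+y)$ is within $\epsilon_R+O(\delta)$ of $\exp(-K_R^\infty e^{-\kappa y})$, for every $R\ge R_0(\delta)$. Thus $K_R^\infty$ converges to some $K\in[c,C]$, and Theorem \ref{thm:gumbel} follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:crit}}
Let $\theta=\theta_c$ and $\sigma:=(-\Psi''(\theta/2))^{1/3}$. Then $\Lambda\ge0$ and $\Lambda(s)=\sigma^3s^3/24+O(s^5)$. We use the Tracy--Widom limit of \cite{bcr}, extended to all $\theta$ in \cite{kq}, which at $\theta_c$ reads
\begin{equation}\label{eq:tw}
\frac{\log Z((1,1),(m,m))}{\sigma m^{1/3}}\Longrightarrow\chi_{\rm GUE}.
\end{equation}
We also use the standard tail estimate $\log\P(\chi_{\rm GUE}>y)\sim-\frac43y^{3/2}$. Since $e^{F_N}\le\|G_N\|_2\le N^2e^{F_N}$, it suffices to treat $F_N$.

\medskip\noindent\textbf{Step 1.} We prove the upper bound. Let $f=\ind_{[-N,N]}$. For each $u\in Q_N$, some point in the support of $f$ is joined to $u-e_1$ in the diagonal direction, up to a bounded displacement. So \eqref{eq:tw} gives $\P(Z_f(u-e_1)\ge e^{-CN^{1/3}})\ge\frac12$.

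On $\{F_N>y\}$, select a site $u\in Q_N$ of maximal time with $\max_{v\in Q_N}Z(u,v)>e^y$, breaking ties in a fixed order. The event that a given $u$ is selected is independent of the weights at earlier times. Since $Z_f(v)\ge Z_f(u-e_1)Z(u,v)$, Doob's inequality and Proposition \ref{p:r} give
\begin{equation}\label{eq:critup}
\P(F_N>y)\le2r_s(f)\exp\big(2N\Lambda(s)-sy+CsN^{1/3}\big).
\end{equation}
Under $\Pi_s$, the sequence $(h(z)^s)_{z\ge0}$ is a martingale, and $\E h(1)^{2s}\le e^{Cs^2}$ for small $s$. Doob's $L^2$ inequality gives $\E\max_{0\le z\le s^{-2}}h(z)^s\le C$. By Lemma \ref{lem:eigen}, the same bound holds on each translate of this interval. Therefore $r_s(f)\le CN^s(1+Ns^2)$.

Take $s^3=2\log N/(\sigma^3N)$. The right side of \eqref{eq:critup} becomes $N^{1/3+1/6+o(1)}e^{-sy}$, which tends to zero for $y=(\frac12+\delta)s^{-1}\log N$ with any $\delta>0$. Finally, $\frac12s^{-1}\log N=(\sigma^3/16)^{1/3}N^{1/3}(\log N)^{2/3}$.

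\medskip\noindent\textbf{Step 2.} We confine paths to a strip. Fix a small $\delta>0$. Use \eqref{eq:p2p} with $s=N^{-1/3}$, $a=\frac{\theta-s}2+\eta$ and $b=a+s$. For small $|\eta|$ and $i+j\le2N$, Taylor expansion gives
\[
\E Z(0,(i,j))^s\le C\exp\big(s\eta\Psi'(\theta/2)(i-j)+Cs\eta^2N\big).
\]
For $\eta=0$ this is bounded. If $|i-j|\ge N^{2/3+\delta}$, a suitable $\eta$ of order $N^{-1/3+\delta}$ makes it at most $Ce^{-cN^{2\delta}}$. For $m\le N$, let $Z^{\rm out}$ be the contribution to $Z((1,1),(m,m))$ of paths that reach $|v_1-v_2|\ge N^{2/3+\delta}$. Splitting the paths at such a site, and using independence and $s\le1$, we get
\[
\P(Z^{\rm out}>1)\le\E(Z^{\rm out})^s\le CN^2e^{-cN^{2\delta}}\to0.
\]

\medskip\noindent\textbf{Step 3.} We prove the lower bound. Fix $y$ so large that $\P(\chi_{\rm GUE}>y)\ge2e^{-\beta}$, where $\beta:=(\frac43+\delta)y^{3/2}$. Put
\[
k=\lfloor\beta^{-1}(\tfrac13-2\delta)\log N\rfloor,\qquad m=\lfloor(1-\delta)N/k\rfloor.
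\]
By \eqref{eq:tw} and Step 2, the confined free energy across an $m\times m$ square exceeds $y\sigma m^{1/3}-1$ with probability at least $e^{-\beta}$, for large $N$. Chain $k$ such squares, each starting one step to the right of the endpoint of the previous one. All $k$ succeed with probability at least $N^{-1/3+2\delta}$.

The square $Q_N$ contains at least $cN^{1/3-\delta}$ such chains in disjoint strips, and these are independent. So with probability tending to one, some chain succeeds, and
\[
F_N\ge k(y\sigma m^{1/3}-1)=(1+o(1))\,\sigma(1-\delta)^{1/3}N^{1/3}\Big(\frac{\frac13-2\delta}{\frac43+\delta}\log N\Big)^{2/3}.
\]
Letting $\delta\to0$ completes the proof.\qed

\section{Asymptotics of the Leading Term}\label{sec:lead}
In this section $\theta>\theta_c$, and $R$ and $p$ are fixed. We build a stationary tilted process in Section \ref{sec:tilt} and use it to prove Proposition \ref{p:lead} in Section \ref{sec:pflead}.

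\subsection{The tilted process}\label{sec:tilt}
Let $\mathcal S$ be the set of positive sequences with $\sum_zg(z)^\alpha<\infty$ for all $\alpha>0$. It has full $\Pi_\kappa$-measure, since $\log g$ has negative drift in both directions, and it is almost surely preserved by each $M_n$. By subadditivity, every $g\in\mathcal S$ has $r(g)<\infty$ and $r(g\ind_{|z|>k})\to0$ as $k\to\infty$. Let $\pk(g)$ be the leftmost maximizer of $g$, and let $\hat g:=g(\cdot+\pk(g))/g(\pk(g))$ be its \emph{shape}.

We claim that the measure $r(g)\ind\{\pk(g)=0\}\,\Pi_\kappa(dg)$ is finite. Take independent $g,h\sim\Pi_\kappa$. Its mass is
\[
\sum_z\E\big[\langle g,h\rangle^{\kappa-1}(g(z)+g(z-1))h(z)\ind\{\pk(g)=0\}\big]=\E\big[\langle g,h\rangle^{\kappa-1}(1+g(-1))\big].
\]
Here we translated $g$ and $h$ by $z$, which Lemma \ref{lem:eigen} permits because each summand is $\kappa$-homogeneous in both. If $\kappa\le1$, the right side is at most $\E(1+g(-1))^\kappa<\infty$. If $\kappa>1$, strict convexity gives $\E g(1)^t<1$ for $0<t<\kappa$, so $\langle g,h\rangle\in L^t$ for $1\le t<\kappa$. Also $g(-1)\in L^{t'}$ for some $t'>\kappa$, and H\"older's inequality applies.

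Let $\mu$ be this measure normalized to a probability. Under $\P$, we now take $g=g_0\sim\mu$ independent of the weights. Let $\mathcal F_n$ be generated by $g$ and the weights up to time $n$. Define $\P^*$ and $S_n$ by
\[
\frac{d\P^*}{d\P}\Big|_{\mathcal F_n}=\frac{r(g_n)}{r(g_0)}=:e^{\kappa S_n}.
\]

\begin{lemma}\label{lem:stat}
Under $\P^*$, the shapes $\hat g_n$ form a stationary Markov chain. Moreover, $\E^*|S_1|<\infty$ and $\liminf_nS_n/n>0$ almost surely.
\end{lemma}
\begin{proof}
The Markov property follows from the homogeneity and translation invariance of $r$. For a test function $\phi\ge0$ and $g\sim\Pi_\kappa$, translating $g$ and the weights together gives
\begin{align*}
\E[\ind\{\pk(g)=0\}r(g_1)\phi(\hat g_1)]&=\sum_z\E[\ind\{\pk(g)=-z,\ \pk(g_1)=0\}r(g_1)\phi(\hat g_1)]\\
&=\E[\ind\{\pk(g_1)=0\}r(g_1)\phi(\hat g_1)].
\end{align*}
By Lemma \ref{lem:eigen} and $\Lambda(\kappa)=0$, we may replace $g_1$ by $g$ in the last expression. This is stationarity.

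Clearly $\E^*e^{-\kappa S_1}=1$. Choose $q>1$ with $\kappa q<\theta$. For fixed $g$, Minkowski's inequality in the weights gives
\[
\|r(g_1)\|_{L^q}\le\|w_0\|_{L^{\kappa q\vee1}}^\kappa\,r\big(g+g(\cdot-1)\big)\le Cr(g).
\]
Hence $\E^*e^{\kappa(q-1)S_1}\le C$, and $S_1$ is integrable.

Finally, let $\alpha=1/(2(\kappa\vee1))$. Subadditivity and Proposition \ref{p:r}(d) give $\E[r(g_n)^\alpha\mid g]\le Ce^{-cn}\sum_zg(z)^{\kappa\alpha}$. Therefore
\[
\P^*(S_n\le\epsilon n\mid g)\le e^{\kappa\epsilon n}\,\E[e^{\alpha\kappa S_n}\mid g]
\]
is summable for small $\epsilon>0$. Apply the Borel--Cantelli lemma.
\end{proof}

The next lemma says that different initial profiles become proportional under the tilt.

\begin{lemma}\label{lem:coal}
For $\mu$-almost every $g$ and every finitely supported $f\ge0$,
\[
\E\Big[\inf_{\rho\ge0}r(|f_n-\rho g_n|)\,\Big|\,g\Big]\to0.
\]
\end{lemma}
\begin{proof}
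Choose $A$ with $f\le Ag$, and put $\Delta_n:=\inf_\rho r(|f_n-\rho g_n|)/r(g_n)\le A^\kappa$. Since $|f_{n+1}-\rho g_{n+1}|\le M_{n+1}|f_n-\rho g_n|$, Proposition \ref{p:r}(b) shows that $\Delta_n$ is a supermartingale under $\P^*(\cdot\mid g)$. Hence it converges.

Choosing $\rho$ to match $f_n$ and $\rho g_n$ at the peak of $g_n$ gives
\[
\Delta_n\le A^\kappa e(\hat g_n),\qquad e(g):=r(g\ind_{z\ne\pk(g)})/r(g).
\]
A single large weight makes $e$ as small as we like. Thus for every $\epsilon>0$, the variables $\P^*(e(\hat g_{n+1})\le\epsilon\mid\mathcal F_n)$ are strictly positive. They form a stationary sequence, so their sum diverges almost surely. L\'evy's extension of the Borel--Cantelli lemma gives $\liminf e(\hat g_n)=0$. Hence $\Delta_n\to0$, and the expectation in the lemma equals $r(g)\E^*[\Delta_n\mid g]\to0$.
\end{proof}

For $g\in\mathcal S$, let $\Phi(g)$ be the supremum of $\|Z_g\|_{\ell^p(J)}$ over squares $J$ of side $R$ lying at positive times. With $g$ held fixed, put
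\[
a(g,t):=e^{\kappa t}\,\P\big(\Phi(g)>e^tr(g)^{1/\kappa}\big).
\]
This depends on $g$ only through its shape, and Proposition \ref{p:r}(c) gives $a\le R^\kappa$.

\begin{lemma}\label{lem:avg}
There is a bounded function $\bar a$, positive $\mu$-almost everywhere, such that
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\int\Big|\frac1L\int_t^{t+L}a(g,y)\,dy-\bar a(g)\Big|\,\mu(dg)=0.
\]
\end{lemma}
\begin{proof}
Under $\P^*$, the pairs $\big(\hat g_{n-1},(w_{[n,z+\pk(g_{n-1})]})_z\big)$ form a stationary sequence. Extend it to a sequence $\omega$ indexed by $n\in\Z$, with shift $\vartheta$. It determines all the $g_n$ up to a common scaling and translation, and hence all the $S_n$.

Given $\omega$, keep the profiles at times $n\le0$, normalize them by $r(g_0)=1$, and continue with fresh untilted weights. Let $q(\omega,y)$ be the probability that the resulting field has $\ell^p$ norm above $e^{-y}$ on some square of side $R$ whose latest time is nonnegative. The weights are unbounded, so $q>0$.

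Let $\tau$ be the first $n\ge1$ with $S_n>t-\log R$. By Proposition \ref{p:r}(a), no square lying at positive times before $\tau$ can have norm above $e^tr(g)^{1/\kappa}$. If $\tau>2R$, every square that reaches time $\tau$ lies at positive times. The strong Markov property and the change of measure at $\tau$ therefore give
\[
\Big|a(g,t)-\E^*\big[e^{-\kappa(S_\tau-t)}q(\vartheta^\tau\omega,S_\tau-t)\,\big|\,g\big]\Big|\le R^\kappa\,\P^*(\tau\le2R\mid g).
\]
The right side vanishes as $t\to\infty$, and the integrand on the left lies in $(0,R^\kappa]$. Since $S_n\to-\infty$ as $n\to-\infty$, for large $t$ the time $\tau$ is also the first passage time over all $n\in\Z$. By Lemma \ref{lem:stat}, we may apply Lemma \ref{lem:renew}. The claim follows with $\bar a(g)=\E^*[\bar b\mid g]$.
\end{proof}

\subsection{Proof of Proposition \ref{p:lead}}\label{sec:pflead}
Translate $B$ so that all its sites have nonpositive times. Put
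\[
f^u_n:=Z(u,[n,\cdot])\quad(u\in B),\qquad A(t):=e^{\kappa t}\,\P(\Phi_B^p>e^t).
\]
Proposition \ref{p:r}(c) shows that $A$ is bounded.

Let $\Phi_{B,m}$ be defined like $\Phi^p_B$, using only squares $J$ at times greater than $m$. The omitted squares involve finitely many nonzero entries $Z(u,v)$. Each of these has moments of all orders below $\theta$, and $\kappa<\theta$. So for fixed $m$, the omitted squares contribute $o(x^{-\kappa})$ to the tails of $\Phi^p_B$ and $\Phi_B'$.

\begin{lemma}\label{lem:slow}
For each $L>0$, we have $\sup_{0\le y\le L}|A(t+y)-A(t)|\to0$ as $t\to\infty$.
\end{lemma}
\begin{proof}
Let $V_k$ be the set of sites of time $k$ reachable from $B$, so that $k<|V_k|\le k+C$. Put $T_k:=\sum_{v\in V_k}\gamma_v$ and $\Xi:=\prod_{k=1}^mT_k^{-1}$. The variable $T_k$ is Gamma$(\theta|V_k|)$ and is independent of $(\gamma_v/T_k)_{v\in V_k}$. A path from $B$ to time $m$ meets each of $V_1,\dots,V_m$ exactly once. Hence
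\[
\Phi_{B,m}=\Xi\,\tilde\Phi,\qquad\sum_uf_m^u=\Xi\,\tilde f,
\]
with $(\tilde\Phi,\tilde f)$ independent of $\Xi$. By Proposition \ref{p:r}(b) and (c),
\[
\tilde A(t):=\E[\Xi^\kappa]\,e^{\kappa t}\,\P(\tilde\Phi>e^t)\le R^{2\kappa}\,\E[\Xi^\kappa]\,\E r(\tilde f)=R^{2\kappa}\,\E r\Big(\sum_uf^u_0\Big)\le C,
\]
uniformly in $m$.

Now $e^{\kappa t}\P(\Phi_{B,m}>e^t)=(\tilde A*\varrho_m)(t)$, where $\varrho_m$ is the density of $\log\Xi$ under the measure tilted by $\Xi^\kappa$. Under this tilt the $T_k$ are independent Gamma$(\theta|V_k|-\kappa)$ variables. So $\varrho_m$ is log-concave, with variance
\[
\sum_{k\le m}\Psi'(\theta|V_k|-\kappa)\ge c\log m.
\]
A log-concave density is unimodal and is bounded by the reciprocal of its standard deviation. Thus $\|\varrho_m(\cdot+y)-\varrho_m\|_{L^1}\le Cy(\log m)^{-1/2}$. Let $t\to\infty$ and then $m\to\infty$.
\end{proof}

We now prove the proposition in three steps.

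\medskip\noindent\textbf{Step 1.} We approximate by a matrix of rank one. By Lemma \ref{lem:coal} and dominated convergence, there are $\mathcal F_m$-measurable $\rho_u\ge0$ such that
\[
\epsilon_m:=R^{2\kappa}\,\E\,r(d_m)\to0,\qquad d_m:=\sum_{u\in B}|f_m^u-\rho_ug_m|.
\]
Let $\Omega_m$ be $R^2$ times the supremum of the field obtained by evolving $d_m$ from time $m$. Then $\P(\Omega_m>y)\le\epsilon_my^{-\kappa}$. For every square $J$ at times greater than $m$, the matrix $G_{B,J}$ is within $\Omega_m$, in either norm, of the rank-one matrix $(\rho_uZ_g(v))$. It follows that $\limsup_xx^\kappa\P(\Phi'_B>x)\le\epsilon_m$ for every $m$, which proves the claim about $\Phi_B'$. It also follows that
\begin{equation}\label{eq:rank1}
\big|\Phi_{B,m}-\|\rho\|_{\ell^p}\Phi(g_m)\big|\le\Omega_m,
\end{equation}
where $\Phi(g_m)$ is computed with the weights after time $m$.

\medskip\noindent\textbf{Step 2.} We show that $A$ converges. Put $W:=\|\rho\|_{\ell^p}^\kappa r(g_m)$. Since $\rho_ug_m\le f^u_m+d_m$, we have $\E W\le C$ uniformly in $m$. Conditioning on $\mathcal F_m$ gives
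\[
A_m(t):=e^{\kappa t}\,\P\big(\|\rho\|_{\ell^p}\Phi(g_m)>e^t\big)=\E\big[W\,a(\hat g_m,t-\kappa^{-1}\log W)\big].
\]
By Lemma \ref{lem:stat}, the law of $\hat g_m$ under the finite measure $W\,d\P$ is absolutely continuous with respect to $\mu$. The shift by $\kappa^{-1}\log W$ changes an average over an interval of length $L$ by at most $C\min(1,|\log W|/L)$. So Lemma \ref{lem:avg} yields
\[
\lim_{L\to\infty}\limsup_{t\to\infty}\Big|\frac1L\int_t^{t+L}A_m(y)\,dy-\bar A_m\Big|=0,\qquad\bar A_m:=\E[W\bar a(\hat g_m)]\le C.
\]
For $\delta\in(0,\frac12)$, the bound \eqref{eq:rank1} gives
\[
\frac{A_m(t+\log(1+\delta))}{(1+\delta)^\kappa}-\frac{\epsilon_m}{\delta^\kappa}-o(1)\le A(t)\le\frac{A_m(t+\log(1-\delta))}{(1-\delta)^\kappa}+\frac{\epsilon_m}{\delta^\kappa}+o(1).
\]
Average over $[t,t+L]$ and use Lemma \ref{lem:slow}. Letting $t\to\infty$ and then $L\to\infty$, we obtain
\[
\limsup A-\liminf A\le C\delta+2\delta^{-\kappa}\epsilon_m.
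\]
Now let $m\to\infty$ and then $\delta\to0$.

\medskip\noindent\textbf{Step 3.} We prove positivity, taking $R=1$ and $p=\infty$. Suppose that $\mathcal H_1^\infty=0$. Since $Y(0)\ge w_0\sup Z_{\delta_0}$ with independent factors, we get $\P(\sup Z_{\delta_0}>x)=o(x^{-\kappa})$. The same then holds for every finitely supported profile.

Split $g\in\mathcal S$ into its parts on $|z|\le k$ and $|z|>k$. Proposition \ref{p:r}(c) gives
\[
\limsup_{t\to\infty}a(g,t)\le2^\kappa r(g\ind_{|z|>k})/r(g),
\]
which tends to zero as $k\to\infty$. This contradicts $\bar a>0$.\qed

\section{Bounds for the Higher-Order Terms}\label{sec:high}
We first bound the probability of two large rows, and then use this to approximate $G_N$ by a direct sum of small matrices.

\subsection{Proof of Proposition \ref{p:pair}}
Let $f=w_0\delta_0$, so that $f_n=Z(0,[n,\cdot])$. The first bound follows from the maximal inequality for the martingale $(r(f_n))_{n\ge0}$.

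For the second, by stationarity we may assume that $u\ne0$ has nonnegative time. Put $m=\lceil|u|/2\rceil-1$. Let $\mathcal G$ be generated by the weights at sites reachable from $0$ with time at most $m$. A site reachable from both $0$ and $u$ has time at least $u_1^++u_2^+\ge|u|/2>m$. Hence $Y(u)$ is independent of $\mathcal G$.

The probability that $Y(u)>y$ and that $f_n$ exceeds $y$ for some $n\le m$ is therefore at most $Cy^{-2\kappa}$. Given $\mathcal G$, the probability that $f_n$ exceeds $y$ for some $n>m$ is at most $r(f_m)y^{-\kappa}$, while the probability that $Y(u)>y$ is at most $Cy^{-\kappa}$. Bounding the probability of the intersection by the geometric mean of these two bounds gives
\[
\P(Y(0)\wedge Y(u)>y)\le Cy^{-2\kappa}+Cy^{-\kappa}\,\E\,r(f_m)^{1/2}.
\]
Proposition \ref{p:r}(d) completes the proof.\qed

\subsection{Proof of Proposition \ref{p:block}}
We choose a large integer $d$ depending on $\delta$, then $R$ much larger than $d$, and finally $x$ large. The constants $c,C$ below do not depend on $d$ or $R$. We use the Schur bound: the operator norm of a nonnegative matrix is at most the larger of its maximal row sum and its maximal column sum. In particular, the entries with $|u-v|>\ell$ in rows that are not long form a matrix of norm at most $C$, as does any subcollection of them.

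\medskip\noindent\textbf{Step 1.} We delete a few rows and columns. Call a row $u$ \emph{crowded} if there is $u'$ with
\[
d<|u-u'|\le4\ell,\qquad Y(u)\wedge Y(u')>x|u-u'|^{-3}.
\]
Define crowded columns in the same way, with $Y'(v):=\sup_uZ(u,v)$ in place of $Y$. By the symmetry $v\mapsto-v$, Proposition \ref{p:pair} also applies to $Y'$. So a given row or column is crowded with probability at most $(Ce^{-cd}+o(1))x^{-\kappa}$.

Obtain $T$ from $G_N$ by setting to zero the long rows, the crowded rows and columns, and the entries with $|u-v|>\ell$. Using \eqref{eq:long}, we get
\[
G_N=T+E_1+E_2,\qquad\|E_1\|_2\le C,\qquad\E\operatorname{rank}E_2\le(Ce^{-cd}+o(1))N^2x^{-\kappa}.
\]

\medskip\noindent\textbf{Step 2.} We show that the small entries are negligible. Call an entry of $T$ \emph{small} if it is at most $x/d^3$, and \emph{large} otherwise. Fix a nonzero column $v$, and let $u_*$ be the row of its greatest entry.

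The small entries with $|u-u_*|\le d$ sum to at most $Cx/d$. A nonzero entry with $|u-u_*|>d$ has $|u-u_*|\le2\ell$. Since $u$ is not crowded,
\[
T(u,v)\le Y(u)\wedge Y(u_*)\le x|u-u_*|^{-3}.
\]
These entries also sum to at most $Cx/d$. The same argument applies to row sums. Thus any subcollection of the small entries forms a matrix of norm at most $Cx/d$.

\medskip\noindent\textbf{Step 3.} We prove the upper bound on $\nu(G_N,x)$. Two rows containing large entries cannot be at a distance in $(d,4\ell]$, and neither can two such columns. So the rows with large entries split into classes $I_\alpha$ of diameter at most $d$, which are more than $4\ell$ apart.

Let $J_\alpha$ be the set of columns with a large entry in a row of $I_\alpha$. These sets are disjoint. Each has diameter at most $2\ell+d\le4\ell$, and hence at most $d$. By Step 2, the matrix $T$ is within $Cx/d+C$ in norm of $\bigoplus_\alpha G_{I_\alpha,J_\alpha}$. For $d$ large, Weyl's inequalities give
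\[
\nu(G_N,x)\le\operatorname{rank}E_2+\sum_\alpha\nu\big(G_{I_\alpha,J_\alpha},(1-\delta)x\big).
\]

A class that lies in no block contributes at most $|I_\alpha|$. Its rows satisfy $Y>x/d^3$ and are within distance $d$ of the complement of the blocks. The expected total contribution of these classes is at most
\[
C\big(R^{-1/2}+d/R+R/N\big)d^{3\kappa}N^2x^{-\kappa}.
\]

Each block $B$ contains at most one class $I_\alpha$. In that case $G_{I_\alpha,J_\alpha}$ is a submatrix of some $G_{B,J}$, so it contributes at most
\[
\ind\{\Phi_B^2>(1-\delta)x\}+R^2\,\ind\{\Phi'_B>(1-\delta)x\}.
\]
The second term has mean $o(x^{-\kappa})$ by Proposition \ref{p:lead}. With our choice of $d$ and $R$, this proves the first bound.

\medskip\noindent\textbf{Step 4.} We prove the lower bound. Among the blocks counted by $\n^2((1+\delta)x)$, discard those that contain a long row, lie within $3\ell$ of the boundary of $Q_N$, or lie within $5\ell$ of another counted block. By \eqref{eq:long}, \eqref{eq:two} and $\ell/N\to0$, the expected number discarded is at most $\delta N^2x^{-\kappa}$.

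For each remaining $B$, choose a square $J_B$ with $\|G_{B,J_B}\|_2>(1+\delta)x$. Since $B$ has no long row, all sites of $J_B$ are within $2\ell$ of $B$. So the $J_B$ are disjoint subsets of $Q_N$, and each is more than $\ell$ away from the other remaining blocks. The submatrix of $G_N$ with rows $\bigcup B$ and columns $\bigcup J_B$ is therefore within $C$ in norm of $\bigoplus G_{B,J_B}$. Hence $\nu(G_N,x)$ is at least the number of remaining blocks. This proves the second bound.

\medskip\noindent\textbf{Step 5.} We treat the maximum. Suppose that exactly one of $F_N>\log x$ and $\n^\infty(x)\ge1$ holds. Then some $u\in Q_N$ with $Y(u)>x$ is outside the blocks, is within $\ell$ of the boundary of $Q_N$, or is long. This has probability at most
\[
C\big(R^{-1/2}+(R+\ell)/N+x^{-\kappa}\big)N^2x^{-\kappa},
\]
which proves the third bound.\qed

\appendix
\section{An Averaged Renewal Lemma}\label{app}
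The following is an application of the classical special flow construction.

\begin{lemma}\label{lem:renew}
Let $\vartheta$ be an invertible measure-preserving map of a probability space $(\Omega,P)$. Let $(S_n)_{n\in\Z}$ satisfy $S_0=0$ and $S_{n+1}-S_n=S_1\circ\vartheta^n$, with $S_1\in L^1$ and $\lim_nS_n/n>0$ almost surely. For a bounded measurable $\psi>0$, put
\[
\tau(t):=\min\{n\in\Z:S_n>t\},\qquad b_t:=\psi\big(\vartheta^{\tau(t)}\omega,S_{\tau(t)}-t\big).
\]
Then there is a bounded random variable $\bar b>0$ such that
\[
\lim_{L\to\infty}\sup_tE\Big|\frac1L\int_t^{t+L}b_y\,dy-\bar b\Big|=0.
\]
\end{lemma}
\begin{proof}
By Birkhoff's theorem, $S_n\to\pm\infty$ as $n\to\pm\infty$, so $\tau$ is finite. The map $(\omega,t)\mapsto(\vartheta\omega,t-S_1)$ preserves $P\otimes dt$ and $b$, and lowers $\tau$ by one. Thus $\{\tau=0\}$ is a fundamental domain, of measure at most $E|S_1|$. Translations in $t$ commute with this map, so they induce a measure-preserving flow on the quotient, which has finite measure.

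By Birkhoff's theorem for this flow, the averages of $b$ converge in $L^1$ of the quotient to the conditional expectation $\bar b$ of $b$ given the invariant sets. This function is positive and does not depend on $t$. Since the flow preserves the measure, the $L^1$ error does not depend on where the averaging interval starts.

The image of $P\otimes dt|_{[0,1]}$ in the quotient is finite and absolutely continuous, and our functions are uniformly bounded. So the uniform convergence also holds for this measure. Finally, shifting the averaging interval by at most $1$ changes the average by $O(1/L)$.
\end{proof}

\begin{thebibliography}{MDH02}
\bibitem[AGG89]{agg} R.~Arratia, L.~Goldstein and L.~Gordon. Two moments suffice for Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17, 1989.
\bibitem[BCD21]{bcd} G.~Barraquand, I.~Corwin and E.~Dimitrov. Maximal free energy of the log-gamma polymer. arXiv:2105.05283, 2021.
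\bibitem[BCR13]{bcr} A.~Borodin, I.~Corwin and D.~Remenik. Log-gamma polymer free energy fluctuations via a Fredholm determinant identity. \emph{Comm. Math. Phys.} 324, 2013.
\bibitem[Bun02]{bun} R.~Bundschuh. Asymmetric exclusion process and extremal statistics of random sequences. \emph{Phys. Rev. E} 65, 2002.
\bibitem[DT21]{dt} S.~Das and L.-C.~Tsai. Fractional moments of the stochastic heat equation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57, 2021.
\bibitem[DZ22]{dz} S.~Das and W.~Zhu. Upper-tail large deviation principle for the ASEP. \emph{Electron. J. Probab.} 27, 2022.
\bibitem[EJS20]{ejs} E.~Emrah, C.~Janjigian and T.~Sepp\"al\"ainen. Right-tail moderate deviations in the exponential last-passage percolation. Preprint, 2020.
\bibitem[GS13]{gs} N.~Georgiou and T.~Sepp\"al\"ainen. Large deviation rate functions for the partition function in a log-gamma distributed random potential. \emph{Ann. Probab.} 41, 2013.
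\bibitem[GY04]{gy} S.~Grossmann and B.~Yakir. Large deviations for global maxima of independent superadditive processes with negative drift and an application to optimal sequence alignments. \emph{Bernoulli} 10, 2004.
\bibitem[Igl72]{ig} D.~Iglehart. Extreme values in the GI/G/1 queue. \emph{Ann. Math. Statist.} 43, 1972.
\bibitem[KD92]{kd} S.~Karlin and A.~Dembo. Limit distributions of maximal segmental score among Markov-dependent partial sums. \emph{Adv. in Appl. Probab.} 24, 1992.
\bibitem[Kes73]{kes} H.~Kesten. Random difference equations and renewal theory for products of random matrices. \emph{Acta Math.} 131, 1973.
\bibitem[KQ18]{kq} A.~Krishnan and J.~Quastel. Tracy--Widom fluctuations for perturbations of the log-gamma polymer in intermediate disorder. \emph{Ann.Appl. Probab.} 28, 2018.
\bibitem[KV19]{kv} M.~Kotowski and B.~Vir\'ag. Tracy--Widom fluctuations in 2D random Schr\"odinger operators. \emph{Comm. Math. Phys.} 370, 2019.
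\bibitem[LS23]{ls} B.~Landon and P.~Sosoe. Upper tail bounds for stationary KPZ models. \emph{Comm. Math. Phys.} 401, 2023.
\bibitem[MDH02]{mdh} O.~Motrunich, K.~Damle and D.~Huse. Particle-hole symmetric localization in two dimensions. \emph{Phys. Rev. B} 65, 2002.
\bibitem[Pic69]{pick} J.~Pickands III. Upcrossing probabilities for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 145, 1969.
\bibitem[Rai00]{rains} E.~Rains. A mean identity for longest increasing subsequence problems. Preprint, 2000.
\bibitem[Sep12]{sep} T.~Sepp\"al\"ainen. Scaling for a one-dimensional directed polymer with boundary conditions. \emph{Ann. Probab.} 40, 2012.
\end{thebibliography}
\end{document}
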